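\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
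\newcommand{\cT}{\mathcal{T}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A rigid body in a fluid with transport noise]{A Rigid Body of Arbitrary Shape in a Stochastic Navier--Stokes Fluid: Critical Well-posedness up to the Parabolicity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

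\begin{abstract}
We study a smooth rigid body of arbitrary shape that moves freely in a viscous incompressible fluid, in $\R^3$ or in a bounded container, under additive noise and transport noise.
We prove pathwise local well-posedness for finite-energy data in a critical space containing $\rH^{1/2}$.
The only restriction on the size of the noise is stochastic parabolicity, and the result fails once the parabolicity threshold is reached at a single point of the fluid.
We also obtain Serrin's blow-up criteria and, in $\R^3$, global existence with high probability for small data.
Earlier work of Brandt and Roy treated a ball in $\R^3$, small transport noise and data with at least one derivative.
Our solutions have a gradient with one conormal derivative.
The full $\rW^{2,q}$-regularity asserted in that work can fail for arbitrarily small transport noise.
\end{abstract}

\maketitle

\section{Introduction}

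This paper concerns the free motion of a rigid body in a three-dimensional viscous incompressible fluid when both are driven by noise.
The system fills a set $\cO$, which is either $\R^3$ or a bounded smooth domain.
Initially the body occupies $\cS_0\subset\cO$, the closure of a bounded smooth domain with connected complement.
Its density $\rho_{\cS}$ is bounded above and away from zero, its mass is $m$, its inertia tensor is $J_0$, and its center of mass is the origin.
At time $t$ it occupies $\cS(t)=h(t)+Q(t)\cS_0$ with $Q(t)\in\mathrm{SO}(3)$, its inertia tensor is $J=QJ_0Q^\top$, and the fluid occupies $\cF(t)=\cO\setminus\cS(t)$.

Let $(W^n)_{n\ge1}$ be independent Brownian motions on a filtered probability space $(\Omega,\mathcal A,(\frF_t)_{t\ge0},\bP)$ satisfying the usual conditions.
The fluid velocity $u$, the time-integrated pressure $\Pi$, and the linear and angular velocities $\ell,\omega$ of the body obey the It\^o equations
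\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\rd u+\bigl((u\cdot\nabla)u-\nu\Delta u\bigr)\rd t+\nabla\rd\Pi&=\sum_n\bigl[(b_n\cdot\nabla)u+f_u^n\bigr]\rd W^n,\quad \mdiv u=0 &&\text{in }\cF(t),\\
\rd(m\ell)+\int_{\del\cS(t)}(\rd\mathrm T)\,\mathbf n&=\sum_n f_\ell^n\rd W^n,\\
\rd(J\omega)+\int_{\del\cS(t)}(y-h)\times(\rd\mathrm T)\,\mathbf n&=\sum_n f_\omega^n\rd W^n,\\
u&=\ell+\omega\times(y-h) &&\text{on }\del\cS(t),\\
u&=0&&\text{on }\del\cO,\\
h'=\ell,\qquad Q'x&=\omega\times Qx &&\text{for }x\in\R^3.
\end{aligned}
\right.
\end{equation}
Here $\nu>0$, $\rd\mathrm T=\nu(\nabla u+\nabla u^\top)\rd t-\mathrm{Id}\rd\Pi$, and the unit normal $\mathbf n$ points into the body.
We always extend $u$ to $\cS(t)$ by the rigid velocity, so that the initial velocities form a single field $u_0$ on $\cO$.

The deterministic problem has a long history.
Weak solutions were constructed by Serre \cite{Se}.
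For strong solutions we refer to Takahashi \cite{Ta}, Cumsille and Takahashi \cite{CT}, and Geissert, G\"otze and Hieber \cite{GGH}.

Most work on stochastic fluid-structure interaction concerns elastic walls.
See Kuan and \v Cani\'c \cite{KC} and Breit, Mensah and Moyo \cite{BMM} for weak solutions, and Brandt, Hieber and Roy \cite{BHR} for strong ones.
Chen, Pan and Zhang \cite{CPZ} treat planar stochastic flows in a domain whose motion is prescribed.
The study of \eqref{eq:system} was begun by Brandt and Roy \cite{BR}, whose paper is the closest to this one.
They consider a ball in $\R^3$, assume that $\|(b_n)\|_{\rW^{1,\infty}}$ is sufficiently small, and state local well-posedness in classes based on $\rW^{2,q}$, $q\ge2$.
They leave open the cases of large noise, general shapes and bounded containers \cite[Remark~3.5(c) and Section~6]{BR}; for the first, see also \cite[Problem~9]{AV25}.

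Without boundaries, transport noise need not be small.
Mikulevicius and Rozovskii \cite{MR}, and Agresti and Veraar \cite{AV24} in critical spaces, only require \emph{stochastic parabolicity}: for some constant $\nu_0$,
\begin{equation}\label{eq:parab}
\frac12\sum_n(b_n\cdot e)^2\le\nu_0<\nu\qquad\text{in the fluid, for all unit vectors }e.
\end{equation}
At a Dirichlet boundary, noise limits the regularity of solutions, as Flandoli \cite{Fl} and Krylov \cite{Kr} observed for scalar equations.
Goodair \cite{Go} recently showed that the planar Navier--Stokes equations with transport noise and no-slip conditions have, in general, no solution in $\rL^2_t\rH^2_x$.
His mechanism is also present in \eqref{eq:system}, and as a consequence \cite[Theorems~3.3 and~3.4]{BR} do not hold as stated for all small $b$; see Proposition~\ref{prop:noH2}.

Our aim is to prove that \eqref{eq:system} is locally well-posed under \eqref{eq:parab}, for every shape, with or without a container, and for data with the critical regularity of Fujita and Kato \cite{FK}.
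The fields $b_n$ are merely Lipschitz continuous.
They need not be solenoidal or tangent to the boundary.
We also show that the strict inequality in \eqref{eq:parab} cannot be relaxed.

Our approach is to differentiate only along vector fields tangent to the boundary.
Such conormal derivatives are familiar from inviscid limits \cite{MRo}, and critical spaces with unequal regularity in different directions were used by Iftimie \cite{If}.
Half a conormal derivative, added to the energy class, controls the Serrin norm $\rL^4_t\rL^6_x$.

The main difficulty comes from the pressure.
Both a tangential translation and a displacement of the body change the $\rL^2$ inner product, and so produce a term $\rd(Rv)$ with a matrix field $R$.
After projection onto solenoidal fields, $Rv$ violates the no-slip condition, so it cannot be absorbed into the unknown of an energy estimate.
In the deterministic theory such terms are controlled by estimates for $\del_tu$ and the pressure gradient, see Glass and Sueur \cite{GS}; these are unavailable here.
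We show instead that an additional forcing $\rd\eta$ is admissible in the energy estimate if $\eta$ has $3/8$ of a time derivative with values in $\rH^{1/4}$.
This norm does not see the no-slip condition, and the solution is again bounded in it, because $3/8<1/2$.
Fractional time derivatives have long been used for deterministic variational problems, see Kaplan \cite{Ka}.

Section~\ref{sec:prelim} introduces the function spaces, and Section~\ref{sec:main} states the results.
The linear estimate is proved in Section~\ref{sec:linear} and applied in Section~\ref{sec:proofs}.
Section~\ref{sec:concl} describes what remains open.

\section{Function spaces, conormal regularity and stopping times}\label{sec:prelim}

\subsection{Preliminaries}\label{ssec:prelim}
A configuration is a rigid motion $\gamma=(h,Q)$, acting by $\gamma x=h+Qx$, with $\cS_\gamma:=\gamma\cS_0\subset\cO$.
The set $\cG$ of configurations carries the Euclidean distance of $\R^3\times\R^{3\times3}$.
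Put $\cF_\gamma=\cO\setminus\cS_\gamma$ and $\cF_0=\cF_{\id}$, and let $\rho_\gamma$ be $1$ on $\cF_\gamma$ and $\rho_\cS\circ\gamma^{-1}$ on $\cS_\gamma$.
As usual, $\rL^2_\sigma$ and $\rH^1_{0,\sigma}$ are the closures of the smooth compactly supported solenoidal fields.
Define
\begin{gather*}
L_\gamma=\{v\in\rL^2(\cO)^3: v=\ell_v+\omega_v\times(y-h)\text{ on }\cS_\gamma\text{ for some }\xi_v=(\ell_v,\omega_v)\in\R^6\},\\
H_\gamma=L_\gamma\cap\rL^2_\sigma(\cO),\qquad V_\gamma=H_\gamma\cap\rH^1_0(\cO)^3,\qquad
(v,\varphi)_\gamma=\int_\cO\rho_\gamma v\cdot\varphi,\qquad a(v,\varphi)=\nu\int_\cO\nabla v:\nabla\varphi .
\end{gather*}

Fix a reference configuration $\gamma_*=(h_*,Q_*)$ and omit it from the notation: we write $\cS,\cF,L,H,V$ and $(\cdot,\cdot)$.
For $0\le s\le1$ let $Y_s\simeq\rH^s(\cF)^3\times\R^6$ be the space of $v\in L$ with $v|_\cF\in\rH^s$.
Its norm is $\|\cdot\|_s$, with $\|v\|_0^2=(v,v)$.
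Let $P\colon L\to H$ be the orthogonal projection.
Let $\Lambda\ge1$ be the self-adjoint operator on $H$ given by the form $a+(\cdot,\cdot)$ on $V$.
Up to sign and a shift it is the fluid-structure operator, and $\rD(\Lambda^{1/2})=V$.

Choose $\chi\in\rC_c^\infty(\cO)$ with $\chi=1$ near $\cS$, and extend rigid velocities by
\[
E(\ell,\omega)=\tfrac12\curl\bigl(\chi\,[\ell\times(x-h_*)-|x-h_*|^2\omega]\bigr).
\]
Then
\begin{equation}\label{eq:split}
H=\rL^2_\sigma(\cF)\oplus E\R^6,\qquad V=\rH^1_{0,\sigma}(\cF)\oplus E\R^6 .
\end{equation}
The following fact goes back to Fujita and Morimoto \cite{FM} for the Stokes operator; compare \cite[Lemma~3.2]{BR}.

\begin{lem}\label{lem:proj}
The projection $P$ is bounded on $Y_{1/4}$, and $\rD(\Lambda^{1/8})=H\cap Y_{1/4}$ with equivalent norms.
\end{lem}

\begin{proof}
We use two classical facts for smooth bounded or exterior domains, see \cite{Ga}.
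The Helmholtz projection $\cP$ of $\cF$ is bounded on $\rH^1$, and the Stokes operator $A_0=-\cP\Delta$ has domain $\rH^2\cap\rH^1_{0,\sigma}$.
The orthogonal complement of $\rL^2_\sigma(\cF)$ in $H$ consists of the fields $E\xi-\cP(E\xi|_\cF)\in Y_1$.
Hence $P$ is bounded on $Y_1$, and on $Y_{1/4}$ by interpolation.

The adjoint of $(1-\Delta)(1+A_0)^{-1}\colon\rL^2_\sigma\to\rL^2$ equals $(1+A_0)^{-1}\cP(1-\Delta)$ on $\rH^2\cap\rH_0^1$.
It projects that space onto $\rD(A_0)$, and $\rL^2$ onto $\rL^2_\sigma$.
Therefore
\[
[\rL^2_\sigma,\rH^1_{0,\sigma}]_{1/4}=[\rL^2_\sigma,\rD(A_0)]_{1/8}=\rL^2_\sigma\cap[\rL^2,\rH^2\cap\rH^1_0]_{1/8}=\rL^2_\sigma\cap\rH^{1/4}.
\]
Now use \eqref{eq:split} and $\rD(\Lambda^{1/8})=[H,V]_{1/4}$.
\end{proof}

We fix the domain by a variant of the transformation in \cite{IW,Ta} that depends only on the present configuration.
For $\gamma$ near $\gamma_*$, the motion $\gamma\gamma_*^{-1}$ is the time-one map of a small rigid velocity $\xi(\gamma)$, which is smooth in $\gamma$.
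Let $\Phi_\gamma$ be the time-one map of $E\xi(\gamma)$.
On a neighborhood of a small closed ball $\cU\subset\cG$ centered at $\gamma_*$, this is a smooth family of volume-preserving diffeomorphisms of $\cO$.
They equal $\gamma\gamma_*^{-1}$ near $\cS$ and the identity outside $\supp\chi$, and $\Phi_{\gamma_*}=\id$.
Thus
\[
U_\gamma v=(\nabla\Phi_\gamma\,v)\circ\Phi_\gamma^{-1}
\]
maps $L,H,V$ isomorphically onto $L_\gamma,H_\gamma,V_\gamma$.
We call this the \emph{chart} at $\gamma_*$.

\subsection{Conormal spaces}
Let $\rH^1_\co(\cF)$ consist of the $f\in\rL^2(\cF)$ such that $Zf\in\rL^2(\cF)$ for every vector field $Z\in\rC_b^\infty(\overline\cF)^3$ tangent to $\del\cF$.
Put
\[
\rH^{1/2}_\co(\cF)=(\rL^2(\cF),\rH^1_\co(\cF))_{1/2,2},\qquad\text{so that}\qquad \rH^{1/2}(\cF)\subset\rH^{1/2}_\co(\cF)\subset\rH^{1/2}_\loc(\cF).
\]
These spaces are preserved by the above changes of variables.

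To obtain norms, choose a smooth partition of unity $\chi_0,\dots,\chi_M$ on $\overline\cF$.
Here $\chi_0$ vanishes near $\del\cF$, and each other $\chi_i$ is supported in a coordinate patch in which $\cF=\{x_3>0\}$.
Choose finitely many tangent fields $Z_j\in\rC_b^\infty$ as follows.
Near $\supp\chi_0$, three of them equal $\del_1,\del_2,\del_3$.
Near each other $\supp\chi_i$, three of them equal $\del_1,\del_2,x_3\del_3$ in the local coordinates.
The $Z_j$ generate all tangent fields over $\rC_b^\infty$ and define the norm of $\rH^1_\co$.

For $\alpha=(j,r)$ with $0<r\le1$, write $|\alpha|=r$, and let $\phi_\alpha$ be the time-$r$ map of $Z_j$.
It is a diffeomorphism of $\overline\cF$, and $\phi_\alpha-\id=O(|\alpha|)$ in $\rC_b^2$.
Set
\[
\theta_\alpha f=f\circ\phi_\alpha,\qquad D_\alpha f=\theta_\alpha f-f.
\]
On $L$, the map $\theta_\alpha$ acts on the fluid part and leaves $\xi_v$ unchanged.
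On tuples it acts componentwise.
Every norm $\|\cdot\|_X$ on such objects has the refinement
\[
\|f\|_{X^\sharp}^2=\|f\|_X^2+\sum_j\int_0^1\|D_{(j,r)}f\|_X^2\,\frac{\mathrm dr}{r^2}.
\]
We abbreviate $\|v\|_{s,\sharp}=\|v\|_{Y_s^\sharp}$ and $\fn(v)=\|v\|_{0,\sharp}^{1/2}\|v\|_{1,\sharp}^{1/2}$.

\begin{lem}\label{lem:co}
\begin{enumerate}[(a)]
\item We have $\rH^{1/2}_\co(\cF)=(\rL^2(\cF))^\sharp$ with equivalent norms, and $\rC_c^\infty(\cF)$ is dense in this space.
Moreover, $\|f\|_{(\rH^1)^\sharp}\simeq\|f\|_{(\rL^2)^\sharp}+\|\nabla f\|_{(\rL^2)^\sharp}$.
\item We have $\|v\|_{\rL^6(\cO)}+\|v\|_{1/2,\sharp}\le C\fn(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\|D_\alpha f\|_{\rL^2}\le C\|f\|_{\rL^2}$ and $\|D_\alpha f\|_{\rL^2}\le C|\alpha|\|f\|_{\rH^1_\co}$.
So $\|D_\alpha f\|_{\rL^2}$ is bounded by the $K$-functional at $|\alpha|$, which gives one inclusion.

Conversely, $g=\chi_if$ satisfies $\|g\|_{(\rL^2)^\sharp}\le C\|f\|_{(\rL^2)^\sharp}$.
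For $i=0$ this bounds $g$ in $\rH^{1/2}(\R^3)$, by Plancherel's theorem.
For $i\ge1$ put $\tilde g(x',z)=\mre^{z/2}g(x',\mre^z)$.
This substitution identifies $\rL^2(\R^3_+)$ with $\rL^2(\R^3)$, and the common domain of $\del_1,\del_2,x_3\del_3$ with $\rH^1(\R^3)$.
For small $r$ it turns the three flows into coordinate translations, up to a factor $\mre^{-r/2}$ for the third.
Hence $\tilde g\in\rH^{1/2}(\R^3)=(\rL^2,\rH^1)_{1/2,2}$.
Transforming back and multiplying by a cutoff gives $g\in\rH^{1/2}_\co$, and also the density statement.
The last equivalence follows from $\|\nabla\theta_\alpha f-\theta_\alpha\nabla f\|_{\rL^2}\le C|\alpha|\|\nabla f\|_{\rL^2}$.

(b) Let $g=\chi_iv$, flattened and extended evenly in $x_3$ if $i\ge1$.
The embeddings $\dot\rH^{2/3}(\R^2)\subset\rL^6$ and $\dot\rH^{1/3}(\R)\subset\rL^6$ and Minkowski's inequality give
\[
\|g\|_{\rL^6}^2\le C\int|k'|^{4/3}|k_3|^{2/3}|\hat g|^2\le C\int|k'||k||\hat g|^2\le C\bigl\||k'|^{1/2}\hat g\bigr\|_{\rL^2}\bigl\||k'|^{1/2}\widehat{\nabla g}\bigr\|_{\rL^2}\le C\fn(v)^2,
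\]
where $k=(k',k_3)$.
On the body, $|\xi_v|\le C\fn(v)$.
The second bound follows from $\|v\|_{1/2}^2\le C\|v\|_0\|v\|_1$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Path spaces and stopping times}
Functions of time are extended by zero to negative times.
For $0\le t\le1$ put
\[
[v]_t^2=\iint_{(-\infty,t)^2}\frac{\|v(r)-v(r')\|_{1/4}^2}{|r-r'|^{7/4}}\rd r\rd r',\qquad
\|v\|_{\sE_t}^2=\sup_{r\le t}\|v(r)\|_0^2+\int_0^t\|v\|_1^2\rd r+[v]_t^2 .
\]
The first expression measures $3/8$ of a time derivative and dominates the norm of $\rL^2(0,t;Y_{1/4})$.
Elements of $\sE_t$ are required to be continuous in $Y_0$.
By dominated convergence, elements of $\sE_t^\sharp$ are continuous in $Y_0^\sharp$.
Both norms are continuous and nondecreasing in $t$ as long as they are finite, and
\begin{equation}\label{eq:L4}
\|v\|_{\rL^4(0,t;\rL^6(\cO))}\le C\|\fn(v)\|_{\rL^4(0,t)}\le C\|v\|_{\sE_t^\sharp}.
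\end{equation}

\begin{lem}\label{lem:gronwall}
Let $\tau$ be a bounded stopping time.
Let $X\ge0$ be bounded, adapted, continuous and nondecreasing on $[0,\tau]$, and let $k\ge0$ be progressively measurable with $\int_0^\tau k\le K$.
If $\E X(\tau')\le c+\E\int_0^{\tau'}kX$ for all stopping times $\tau'\le\tau$, then $\E X(\tau)\le c\,\mre^K$.
\end{lem}

\begin{proof}
For $\tau_s=\tau\wedge\inf\{t:\int_0^tk>s\}$ we have $\int_0^{\tau_s}kX\le\int_0^sX(\tau_r)\rd r$.
Apply Gronwall's lemma to $s\mapsto\E X(\tau_s)$.
\end{proof}

To \emph{restart} at a stopping time $\mu$, on an event $\Omega_0\in\frF_\mu$ of positive probability on which $\mu<\infty$, means to pass to the measure $\bP(\cdot\,|\,\Omega_0)$, the filtration $(\frF_{\mu+t})$ and the Brownian motions $W^n_{\mu+t}-W^n_\mu$.
Our hypotheses are preserved by this operation.

\section{Main results}\label{sec:main}

We let the noise depend on the configuration.
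This includes fields $b_n(y)$ fixed in space as well as the fields $b_n(y-h)$ of \cite{BR}, after extension into the body.

\begin{asu}\label{ass}
The coefficients $b(t,\gamma,y)=(b_n)_n$ and $f(t,\gamma)=(f_u^n,f_\ell^n,f_\omega^n)_n$ are progressively measurable.
There are a constant $N_b$ and a progressively measurable process $N_f$ with paths in $\rL^2_\loc([0,\infty))$ such that, for $t\ge0$ and $\gamma,\tilde\gamma\in\cG$,
\begin{align*}
\|b(t,\gamma)\|_{\rW^{1,\infty}(\cO;\ell^2)}&\le N_b,&\|b(t,\gamma)-b(t,\tilde\gamma)\|_{\rL^\infty(\cO;\ell^2)}&\le N_b|\gamma-\tilde\gamma|,\\
\|f(t,\gamma)\|_{\rH^1(\cO;\ell^2)\times\ell^2\times\ell^2}&\le N_f(t),&\|f(t,\gamma)-f(t,\tilde\gamma)\|_{\rL^2(\cO;\ell^2)\times\ell^2\times\ell^2}&\le N_f(t)|\gamma-\tilde\gamma|.
\end{align*}
\end{asu}

Condition \eqref{eq:parab} is understood for all $t$, all $\gamma\in\cG$ and all $y\in\cF_\gamma$.
As usual, the pressure and the surface forces in \eqref{eq:system} are eliminated by testing with solenoidal fields that are rigid on the body.

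\begin{defn}\label{def:sol}
Let $\tau$ be a bounded stopping time.
A \emph{solution on $[0,\tau]$} is an adapted pair $(\gamma,u)$ with paths
\[
\gamma\in\rC^1([0,\tau];\cG),\qquad u\in\rC([0,\tau];\rL^2(\cO))\cap\rL^2(0,\tau;\rH_0^1(\cO))\cap\rL^4(0,\tau;\rL^6(\cO))
\]
and with the following properties.
It starts from $(\id,u_0)$, it satisfies $u(t)\in H_{\gamma(t)}$, $h'=\ell_u$ and $Q'x=\omega_u\times Qx$, and
\begin{equation}\label{eq:weak}
\begin{aligned}
\rd(u,\psi)_\gamma+a(u,\psi)\rd t&=\int_\cO\rho_\gamma\, u\cdot\bigl(\del_t\psi+(u\cdot\nabla)\psi\bigr)\rd y\rd t+\sum_nI_n(u,\psi)\rd W^n,\\
I_n(u,\psi)&:=\int_{\cF_\gamma}\bigl((b_n\cdot\nabla)u+f_u^n\bigr)\cdot\psi\rd y+f_\ell^n\cdot\ell_\psi+f_\omega^n\cdot\omega_\psi,
\end{aligned}
\end{equation}
for every adapted $\psi$ with paths in $\rC^1([0,\tau];\rL^2)\cap\rC([0,\tau];\rH_0^1)$ and $\psi(t)\in V_{\gamma(t)}$.

A triple $(\gamma,u,\sigma)$ is a \emph{maximal solution} if two conditions hold.
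First, $(\gamma,u)$ is a solution on $[0,\sigma_k]$ for some bounded stopping times $\sigma_k\uparrow\sigma$.
Second, every solution on an interval $[0,\tau]$ with the same datum satisfies $\tau<\sigma$ a.s.\ and agrees with $(\gamma,u)$ there.
\end{defn}

Pathwise uniqueness is thus part of the definition.
Regularity on $\cF(t)$ means regularity of $U_{\gamma(t)}^{-1}u(t)$ in a chart, locally in time.
The space of initial data is
\[
X_{\mathrm{cr}}=\{u_0\in H_\id: u_0|_{\cF_0}\in\rH^{1/2}_\co(\cF_0)^3\},
\]
with the norm $\|\cdot\|_{0,\sharp}$.
Its elements need only match the normal component of the velocity of the body.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} and \eqref{eq:parab} hold.
For every $\frF_0$-measurable $u_0\colon\Omega\to X_{\mathrm{cr}}$, problem \eqref{eq:system} has a unique maximal solution $(\gamma,u,\sigma)$, and $\sigma>0$ a.s.
It has the following properties.
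\begin{enumerate}[(a)]
\item Almost surely, $u\in\rC([0,\sigma);\rH^{1/2}_\co(\cF(t)))$ and $\nabla u\in\rL^2_\loc([0,\sigma);\rH^{1/2}_\co(\cF(t)))$.
\item Almost surely, $u\in\rL^\infty_\loc((0,\sigma);\rH^1_\co(\cF(t)))$ and $\nabla u\in\rL^2_\loc((0,\sigma);\rH^1_\co(\cF(t)))$.
If $u_0|_{\cF_0}\in\rH^1_\co$, this holds on $[0,\sigma)$.
\item The maximal solutions with data $u_0$ and $\tilde u_0$, and their lifetimes, coincide a.s.\ on $\{u_0=\tilde u_0\}$.
\item Let $u_0^j\to u_0$ in $X_{\mathrm{cr}}$ in probability, and let $\tau<\sigma$ be a bounded stopping time.
Then $\bP(\sigma^j\le\tau)\to0$, and $(\gamma^j,u^j)\to(\gamma,u)$ in probability in the spaces of Definition~\ref{def:sol}.
\end{enumerate}
\end{thm}

By (b), $u$ is in $\rH^2_\loc$ in the fluid, and tangential derivatives of $\nabla u$ are square integrable up to the boundary.
The next two results concern the lifetime.

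\begin{thm}\label{thm:serrin}
In the setting of Theorem~\ref{thm:main}, let $3<q\le\infty$ and $\frac2p+\frac3q=1$.
Almost surely on $\{\sigma<\infty\}$, either
\[
\|u\|_{\rL^p(t_0,\sigma;\rL^q(\cO))}=\infty\quad\text{for all }0\le t_0<\sigma,
\]
or $\cO$ is bounded and $\dist(\cS(t),\del\cO)\to0$ as $t\uparrow\sigma$.
\end{thm}

\begin{thm}\label{thm:global}
In the setting of Theorem~\ref{thm:main}, let $\cO=\R^3$.
There is a constant $C$, depending only on the body, $\nu$, $\nu_0$ and $N_b$, such that
\[
\bP(\sigma<\infty)\le C\,\E\Bigl[\|u_0\|_{X_{\mathrm{cr}}}^2+\int_0^\infty N_f(t)^2\rd t\Bigr].
\]
\end{thm}

The threshold in \eqref{eq:parab} is optimal for the nonlinear problem, and equality is already too much.

\begin{thm}\label{thm:sharp}
Let $f=0$, and let $b$ satisfy Assumption~\ref{ass} and be deterministic and independent of time.
Suppose that $\frac12\sum_n(b_n(\id,y_0)\cdot e)^2\ge\nu$ for some $y_0\in\cF_0$ and some unit vector $e$.
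Then there are arbitrarily small solenoidal $u_0\in\rH^{1/2}(\R^3)^3$, compactly supported in $\cF_0$, for which no solution on $[0,\tau]$ with $\bP(\tau>0)>0$ has the regularity in Theorem~\ref{thm:main}(a).
\end{thm}

In particular, for constant vectors $b_n$ the conclusion of Theorem~\ref{thm:main} holds if and only if \eqref{eq:parab} does.
Finally, $\rH^1_\co$ cannot be replaced by $\rH^1$ in Theorem~\ref{thm:main}(b).
We verify this by adapting the argument of Goodair \cite{Go} to the ball.

\begin{prop}\label{prop:noH2}
Let $\cS_0$ be the homogeneous unit ball in $\cO=\R^3$, and let $f=0$.
There are $\beta,u_0\in\rC_c^\infty(\cF_0)^3$ with $\mdiv u_0=0$ such that the following holds for the single noise field $b_1=c\,\beta(y-h)$ and every $c\ne0$.
No solution on $[0,\tau]$ with $\bP(\tau>0)>0$ lies in $\rL^2(0,\tau;\rH^2(\cF(t)))$.
Nor does the evolution equation \cite[(5.3)]{BR} have a local solution in any of the classes of \cite[Theorems~3.3 and~3.4]{BR}.
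\end{prop}

\begin{rem}
\begin{enumerate}[(a)]
\item The step of \cite{BR} affected by Proposition~\ref{prop:noH2} is Lemma~5.1 there.
Its proof bounds the projected noise in $\rW^{1,q}$, but membership in the required space also involves the no-slip condition.
The results of \cite{BR} on the $\mathcal H^\infty$-calculus, and the case $b=0$, are not affected by this example.
\item Theorem~\ref{thm:main} includes all data and noise coefficients admitted in \cite{BR} for $q=2$, without a compatibility condition on $f$.
The data in the theorems of \cite{BR} have $2-2(1+\kappa)/p\ge1$ derivatives, where $\kappa\in[0,\frac p2-1)\cup\{0\}$.
The critical weight discussed in \cite[Remark~3.5(a)]{BR} is at least $\frac{3p}4-1$ and lies outside this range.
\end{enumerate}
\end{rem}

\section{Stochastic maximal regularity with a perturbed time derivative}\label{sec:linear}

Assume Assumption~\ref{ass} and \eqref{eq:parab}, fix $\gamma_*$, and put $B_n(t)v=\mathbf 1_\cF\,(b_n(t,\gamma_*)\cdot\nabla)v$.
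For a stopping time $\tau\le1$ we seek an adapted $v$ with paths in $\rC([0,\tau];H)\cap\rL^2(0,\tau;V)$ such that
\begin{equation}\label{eq:lin}
(v(t),\varphi)+\int_0^ta(v,\varphi)\rd r=(x_0+\eta(t),\varphi)+\int_0^t\langle F,\varphi\rangle\rd r+\sum_n\int_0^t(B_nv+g_n,\varphi)\rd W^n
\end{equation}
for all $\varphi\in V$ and $t\le\tau$.
The data are $d=(x_0,\eta,F,g)$.
Here $x_0$ is $\frF_0$-measurable, the other entries are progressively measurable, $x_0,\eta,g_n$ take values in $L$, and $\eta$ is continuous.
The drift is a pair $F=(F^0,F^1)\in L\times\rL^2(\cF)^{3\times3}$, acting by $\langle F,\varphi\rangle=(F^0,\varphi)+\int_\cF F^1:\nabla\varphi$.
No boundary or divergence conditions are imposed on the data.
We set
\[
\|d\|_{\sD_t}^2=\|x_0\|_0^2+\sup_{r\le t}\|\eta(r)\|_0^2+[\eta]_t^2+\int_0^t\Bigl(\|F^0\|_0^2+\|F^1\|_{\rL^2}^2+\sum_n\|g_n\|_0^2\Bigr)\rd r .
\]

\begin{thm}\label{thm:lin}
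If $\E\|d\|_{\sD_\tau}^2<\infty$, then \eqref{eq:lin} has a unique solution.
With a constant $C_0$ independent of $\tau$ and $\alpha$,
\begin{align}
\E\|v\|_{\sE_\tau}^2&\le C_0\,\E\|d\|_{\sD_\tau}^2,\label{eq:lin0}\\
\E\|D_\alpha v\|_{\sE_\tau}^2&\le C_0\,\E\bigl[\|D_\alpha d\|_{\sD_\tau}^2+|\alpha|^2\|d\|_{\sD_\tau}^2\bigr],\label{eq:lin1}\\
\E\|v\|_{\sE_\tau^\sharp}^2&\le C_0\,\E\|d\|_{\sD_\tau^\sharp}^2.\label{eq:lin2}
\end{align}
The constant depends on $b$ only through $N_b$ and $\nu_0$.
\end{thm}

The proof rests on two estimates.
The first gives the time regularity of solutions.
The second shows that the same time regularity suffices to correct the boundary values of $\eta$.

\begin{lem}\label{lem:fourier}
\begin{enumerate}[(a)]
\item Let $w$ solve $\rd w+\Lambda w\rd t=F\rd t+\sum_ng_n\rd W^n$ on $[0,\tau]$, where $w(0)$ and $g_n$ take values in $H$, and $F$ in $V^*$.
Then
\[
\E[w]_\tau^2\le C\,\E\Bigl[\|w(0)\|_0^2+\int_0^\tau\Bigl(\|F\|_{V^*}^2+\sum_n\|g_n\|_0^2\Bigr)\rd t\Bigr].
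\]
\item For $0<t\le1$ and $\eta\in\rL^2(0,t;H)$ put
\[
z(r)=\Lambda\int_0^r\mre^{-(r-r')\Lambda}\eta(r')\rd r',\qquad\cK\eta=\eta-z .
\]
The operator $\cK$ has norm at most one on $\rL^2(0,t;H)$ and on $\rL^2(0,t;\rD(\Lambda^{1/8}))$.
If $[\eta]_t<\infty$, then $z\in\rC([0,t];H)$, $z(r)=\int_0^r\Lambda\cK\eta$ in $V^*$, and
\[
\sup_{r\le t}\|z(r)\|_0+\|\cK\eta\|_{\rL^2(0,t;V)}+[\cK\eta]_t\le C[\eta]_t ,
\]
with $C$ independent of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a hat denote the Fourier transform in time, and put $N(w)^2=\int_\R|k|^{3/4}\|\Lambda^{1/8}\hat w(k)\|_0^2\rd k$.
By Plancherel's theorem and Lemma~\ref{lem:proj}, $N(w)\simeq[w]_\infty$ for $H$-valued $w$.
We use the spectral theorem together with the following scalar facts, in which $c_1,c_2<\infty$ do not depend on $\lambda>0$:
\begin{gather}
\int_\R\frac{|k|^{3/4}\lambda^{1/4}}{k^2+\lambda^2}\rd k=c_1,\qquad\frac{|k|^{3/4}\lambda^{1/4}}{k^2+\lambda^2}\le\frac1\lambda,\label{eq:sc1}\\
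\int_\R\frac{|k|^{-3/4}\lambda^{7/4}}{k^2+\lambda^2}\rd k=c_2,\qquad\frac{\lambda k^2}{k^2+\lambda^2}\le|k|^{3/4}\lambda^{1/4}.\label{eq:sc2}
\end{gather}

(a) Extend $F$ and $g$ by zero after $\tau$, and solve on $[0,\infty)$.
Duhamel's formula and the stochastic Fubini theorem give
\[
\hat w(k)=(ik+\Lambda)^{-1}\Bigl(w(0)+\hat F(k)+\sum_n\int_0^\tau\mre^{-ikt}g_n\rd W^n\Bigr).
\]
The claim follows from It\^o's isometry and \eqref{eq:sc1}.

(b) Extend $\eta$ evenly about $t$ to $(0,2t)$, and by zero elsewhere.
This does not change $z$ on $[0,t]$.
We have
\[
\hat z=\Lambda(ik+\Lambda)^{-1}\hat\eta,\qquad\widehat{\cK\eta}=ik(ik+\Lambda)^{-1}\hat\eta .
\]
The second formula, applied instead to the extension of $\eta$ by zero, gives the two norm bounds.

Folding $(0,2t)$ onto $(0,t)$ does not increase distances.
The pairs of times with one entry outside $(0,2t)$ contribute at most $C\int_0^tr^{-3/4}\|\eta\|_{1/4}^2\le C[\eta]_t^2$ to $[\eta]_\infty^2$.
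Hence $N(\eta)\le C[\eta]_t$.
Clearly $N(\cK\eta)\le N(\eta)$, and the inequality in \eqref{eq:sc2} gives $\|\cK\eta\|_{\rL^2(\R;V)}\le CN(\eta)$.
For $\varphi\in H$, the identity in \eqref{eq:sc2} gives
\[
|(z(r),\varphi)|\le\int_\R\bigl\||k|^{3/8}\Lambda^{1/8}\hat\eta\bigr\|_0\,\bigl\||k|^{-3/8}\Lambda^{7/8}(-ik+\Lambda)^{-1}\varphi\bigr\|_0\rd k\le c_2^{1/2}N(\eta)\|\varphi\|_0 .
\]
Truncating $\hat\eta$ to bounded sets shows that $z$ is a uniform limit of continuous $H$-valued functions.
It vanishes for negative times, and $z'=\Lambda\cK\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
In the first two steps we allow any drift with values in $V^*$.

\emph{Step 1: the case $\eta=0$.}
Applying \eqref{eq:parab} to the gradient of each component of $v$ gives
\[
2a(v,v)-\sum_n\|PB_nv\|_0^2\ge2(\nu-\nu_0)\|\nabla v\|_{\rL^2(\cO)}^2,\qquad v\in V.
\]
So \eqref{eq:lin} is a coercive linear equation in the Gelfand triple $V\subset H\subset V^*$, with bounded progressively measurable coefficients.
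By the variational theory \cite{KR}, \cite[Section~4.2]{LR}, it has a unique solution.
Its norm in $\rL^2(\Omega;\rC([0,\tau];H)\cap\rL^2(0,\tau;V))$ is bounded by the $\rL^2$ norms of $x_0$, $F$ and $g$.
Lemma~\ref{lem:fourier}(a), with drift $F+v$ and diffusion $P(B_nv+g_n)$, now gives \eqref{eq:lin0}.
Uniqueness for general $\eta$ follows by linearity.

\emph{Step 2: general $\eta$.}
Apply Lemma~\ref{lem:fourier}(b) pathwise to $P\eta$, and write $\zeta=\cK P\eta=P\eta-z$.
This process is adapted, and by Lemma~\ref{lem:proj},
\[
\|\zeta\|_{\sE_\tau}\le C\Bigl(\sup_{r\le\tau}\|\eta(r)\|_0+[\eta]_\tau\Bigr).
\]
Moreover $(\eta(t)-\zeta(t),\varphi)=\int_0^t[a(\zeta,\varphi)+(\zeta,\varphi)]\rd r$.
Hence $v$ solves \eqref{eq:lin} if and only if $v-\zeta$ solves it with the data $(x_0,0,F+\zeta,g+B\zeta)$.
Step~1 yields existence and \eqref{eq:lin0}.

\emph{Step 3: differences.}
The Piola transform $\cP_\alpha w=\det(\nabla\phi_\alpha)(\nabla\phi_\alpha)^{-1}w\circ\phi_\alpha$ is an automorphism of $\rL^2_\sigma(\cF)$ and of $\rH^1_{0,\sigma}(\cF)$.
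By \eqref{eq:split},
\[
Tw=E\xi_w+\cP_\alpha(w-E\xi_w)
\]
is an automorphism of $L$, $H$ and $V$.
Let $S$ be the adjoint of $T^{-1}$ in $L$.
A change of variables gives
\[
(Sw,\varphi)=\int_\cF(\nabla\phi_\alpha^\top\,\theta_\alpha w)\cdot\varphi+\int_\cS\rho\,w\cdot\varphi+\int_\cF w\cdot(E\xi_\varphi-\cP_\alpha^{-1}E\xi_\varphi).
\]
Consequently
\begin{equation}\label{eq:TS}
\|(T-\theta_\alpha)w\|_s+\|(S-\theta_\alpha)w\|_s\le C|\alpha|\|w\|_s,\qquad0\le s\le1 .
\end{equation}
The same change of variables and the Lipschitz continuity of $b$ give, for $w,\varphi\in V$,
\begin{equation}\label{eq:comm}
\begin{aligned}
|a(w,T^{-1}\varphi)-a(Tw,\varphi)|&\le C|\alpha|\|w\|_1\|\varphi\|_1,\\
|\langle F,T^{-1}\varphi\rangle-\langle\theta_\alpha F,\varphi\rangle|&\le C|\alpha|\bigl(\|F^0\|_0+\|F^1\|_{\rL^2}\bigr)\|\varphi\|_1,\\
\sum_n\|(SB_n-B_nT)w\|_0^2&\le C|\alpha|^2\|w\|_1^2 .
\end{aligned}
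\end{equation}
In the first line the integrals over $\cS$ cancel.

Test \eqref{eq:lin} with $T^{-1}\varphi-\varphi$.
We find that $Tv-v$ solves \eqref{eq:lin} with the data
\begin{gather*}
\tilde x_0=(S-1)x_0,\qquad\tilde\eta=(S-1)\eta-(S-T)v,\qquad\tilde g_n=(S-1)g_n+(SB_n-B_nT)v,\\
\langle\tilde F,\varphi\rangle=\langle F,T^{-1}\varphi-\varphi\rangle+a(Tv,\varphi)-a(v,T^{-1}\varphi).
\end{gather*}
By \eqref{eq:TS} and \eqref{eq:comm}, these data differ from $D_\alpha d$ by at most $C|\alpha|(\|d\|_{\sD_\tau}+\|v\|_{\sE_\tau})$, with the drift measured in $V^*$.
For the term $(S-T)v$ this uses the bound on $[v]_\tau$.
Also $\|Tv-v-D_\alpha v\|_{\sE_\tau}\le C|\alpha|\|v\|_{\sE_\tau}$.
Thus \eqref{eq:lin0} implies \eqref{eq:lin1}, and integration in $\alpha$ gives \eqref{eq:lin2}.
\end{proof}

\begin{rem}\label{rem:limit}
Suppose that $v$ and $\eta$ are only given on $[0,\tau)$, with $\E\sup_{t<\tau}\|d\|_{\sD_t}^2<\infty$.
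Then $v-P\eta=(v-\zeta)-z$ still has a limit in $H$ as $t\uparrow\tau$.
Indeed, Step~1 and Lemma~\ref{lem:fourier}(b) extend both terms continuously to $[0,\tau]$.
\end{rem}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The equation in a chart}
Suppose that $\gamma(t)\in\cU$, and write $u=U_\gamma v$ and $\psi=U_\gamma\varphi$ with $\varphi\in V$ fixed.
The kinematic equations become
\begin{equation}\label{eq:ode}
h'=QQ_*^\top\ell_v,\qquad Q'x=(QQ_*^\top\omega_v)\times Qx .
\end{equation}
The velocity $\mathsf w=(\del_t\Phi_\gamma)\circ\Phi_\gamma^{-1}$ of the chart is therefore linear in $\xi_v$.
It is smooth, solenoidal, supported in $\supp\chi$, and equal to $u$ on the body.
Differentiating $\psi\circ\Phi_\gamma=\nabla\Phi_\gamma\,\varphi$ in time gives
\begin{equation}\label{eq:transport}
\del_t\psi+(u\cdot\nabla)\psi=((u-\mathsf w)\cdot\nabla)\psi+(\psi\cdot\nabla)\mathsf w .
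\end{equation}
Changing variables in the terms of \eqref{eq:weak}, we obtain
\begin{align*}
(u,\psi)_\gamma&=(v-R(\gamma)v,\varphi),&a(u,\psi)&=a(v,\varphi)-\langle A^1(\gamma)v,\varphi\rangle,\\
\int_\cO\rho_\gamma u\cdot(\del_t\psi+(u\cdot\nabla)\psi)&=\langle C^1(\gamma)(v,v),\varphi\rangle,&I_n(u,\psi)&=(B_nv+B_n^1(\gamma)v+G_n(\gamma),\varphi).
\end{align*}
These terms have the following structure.
\begin{itemize}
\item $R(\gamma)=\mathrm{Id}-\nabla\Phi_\gamma^\top\nabla\Phi_\gamma$ is smooth in $(\gamma,x)$.
It vanishes near $\cS$, outside $\supp\chi$, and for $\gamma=\gamma_*$.
\item The entries of the pair $A^1(\gamma)v$ are linear in $(v,\nabla v)|_\cF$.
Their coefficients are smooth and vanish outside $\supp\chi$ and for $\gamma=\gamma_*$.
\item $C^1(\gamma)$ is bilinear, and we take it symmetric.
In the fluid, the entries of $C^1(\gamma)(v,v)$ are combinations of the products $v_iv_j$ and $(\xi_v)_iv_j$.
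The coefficients are smooth with bounded derivatives, and those of the second kind are supported in $\supp\chi$.
The rigid part is quadratic in $\xi_v$.
\item $(B_n+B_n^1(\gamma))v=\mathbf 1_\cF\nabla\Phi_\gamma^\top\bigl[(b_n(t,\gamma)\cdot\nabla)U_\gamma v\bigr]\circ\Phi_\gamma$.
Thus $B^1(\gamma)$ is a first-order operator that vanishes for $\gamma=\gamma_*$.
Its coefficients are bounded in $\rW^{1,\infty}(\cF;\ell^2)$ and Lipschitz in $\gamma$ with values in $\rL^\infty(\cF;\ell^2)$.
It has no term of order zero outside $\supp\chi$.
\item $G_n(\gamma)=\nabla\Phi_\gamma^\top f_u^n(t,\gamma)\circ\Phi_\gamma$ in the fluid, and its rigid part is linear in $(f_\ell^n,f_\omega^n)$.
We have $\|G(\gamma)\|_{\ell^2(Y_1)}\le CN_f$ and $\|G(\gamma)-G(\tilde\gamma)\|_{\ell^2(Y_0)}\le CN_f|\gamma-\tilde\gamma|$.
\end{itemize}
All these expressions make sense for $v\in Y_1$.
We collect them as data for \eqref{eq:lin}:
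\begin{gather*}
\cL(\gamma)v=(0,R(\gamma)v,A^1(\gamma)v,B^1(\gamma)v),\quad\cC(\gamma)(v,w)=(0,0,C^1(\gamma)(v,w),0),\quad\cN(\gamma)=(0,0,0,G(\gamma)),\\
d(\gamma,v)=\bigl(v(0)-R(\gamma(0))v(0),0,0,0\bigr)+\cL(\gamma)v+\cC(\gamma)(v,v)+\cN(\gamma).
\end{gather*}

\begin{lem}\label{lem:equiv}
Let $(\gamma,u)$ have the paths required in Definition~\ref{def:sol} and satisfy the kinematic equations.
On a stochastic interval on which $\gamma\in\cU$, equation \eqref{eq:weak} is equivalent, after a restart, to \eqref{eq:lin} with the data $d(\gamma,v)$.
\end{lem}

\begin{proof}
For one direction, test \eqref{eq:weak} with $\vartheta(\gamma)U_\gamma\varphi$, where $\vartheta$ is a smooth cutoff on $\cG$ that equals one near $\cU$ and is supported where the chart is defined.

Conversely, $X=v-PR(\gamma)v$ is continuous in $H$ and is an It\^o process in $V^*$.
If $\psi$ is admissible in \eqref{eq:weak}, then $\varphi=U_\gamma^{-1}\psi$ is adapted, with paths in $\rC^1(H)\cap\rC(V)$.
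Sum the identity
\[
(X(t'),\varphi(t'))-(X(t),\varphi(t))=(X(t')-X(t),\varphi(t))+(X(t'),\varphi(t')-\varphi(t))
\]
over a partition, and let the mesh tend to zero.
This gives $\rd(X,\varphi)=\langle\rd X,\varphi\rangle+(X,\varphi')\rd t$, which is \eqref{eq:weak}.
\end{proof}

For paths in $\cU$ we write $|\gamma-\tilde\gamma|_t=\sup_{[0,t]}|\gamma-\tilde\gamma|+\|\gamma'-\tilde\gamma'\|_{\rL^2(0,t)}$.
From now on $(p,q)$ is a pair as in Theorem~\ref{thm:serrin}, and $\rL^q=\rL^q(\cO)$.

\begin{lem}\label{lem:nonlin}
Let $t\le1$, and let $\gamma,\tilde\gamma$ be paths in $\cU$ with $|\gamma-\gamma_*|_t,|\tilde\gamma-\gamma_*|_t\le K$.
\begin{enumerate}[(a)]
\item We have $\|\cN(\gamma)\|_{\sD_t}\le C\|N_f\|_{\rL^2(0,t)}$ and
\begin{align*}
\|\cL(\gamma)v\|_{\sD_t}&\le C\sup|\gamma-\gamma_*|\,\|v\|_{\sE_t}+C\|\gamma'\|_{\rL^2(0,t)}\|v\|_{\rL^2(0,t;Y_{1/4})},\\
\|\cC(\gamma)(w,v)\|_{\sD_t}^2&\le C_q\int_0^t\|w\|_{\rL^q}^2\|v\|_{3/q}^2\rd r\le C_q\|w\|_{\rL^p(0,t;\rL^q)}^2\|v\|_{\sE_t}^2 .
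\end{align*}
\item Let $(\cT(\gamma),\cT_\alpha(\gamma),\mathfrak m)$ be one of the triples
\begin{gather*}
\bigl(\cL(\gamma)v,\ \cL(\gamma)D_\alpha v,\ \|v\|_{\sE_t}\bigr),\qquad\bigl(\cN(\gamma),\ 0,\ \|N_f\|_{\rL^2(0,t)}\bigr),\\
\bigl(\cC(\gamma)(v,v),\ \cC(\gamma)(v+\theta_\alpha v,D_\alpha v),\ \|v\|_{\rL^p(0,t;\rL^q)}\|v\|_{\sE_t}\bigr).
\end{gather*}
Define $\mathfrak m^\sharp$ by replacing $\sE_t$ with $\sE_t^\sharp$.
Then
\begin{gather}
\|D_\alpha\cT(\gamma)-\cT_\alpha(\gamma)\|_{\sD_t}\le C_K|\alpha|\,\mathfrak m,\label{eq:n1}\\
\|\cT(\gamma)-\cT(\tilde\gamma)\|_{\sD_t}\le C_K|\gamma-\tilde\gamma|_t\,\mathfrak m,\qquad
\|\cT(\gamma)-\cT(\tilde\gamma)\|_{\sD_t^\sharp}\le C_K|\gamma-\tilde\gamma|_t^{1/2}\,\mathfrak m^\sharp.\label{eq:n2}
\end{gather}
\item We have $\|\cC(\gamma)(w,v)\|_{\sD_t^\sharp}^2\le C\int_0^t\fn(w)^2\fn(v)^2\rd r$.
\end{enumerate}
\end{lem}

\begin{proof}
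Let $R(r)$ be an absolutely continuous family of operators on $Y_{1/4}$.
For $r'<r$ write
\[
R(r)v(r)-R(r')v(r')=R(r)(v(r)-v(r'))+(R(r)-R(r'))v(r').
\]
The last term is absent if $r'<0$.
Otherwise $\|R(r)-R(r')\|^2\le|r-r'|\|R'\|_{\rL^2(0,t)}^2$.
Since $|r-r'|^{-3/4}$ is locally integrable,
\begin{equation}\label{eq:mult}
[Rv]_t\le\sup\|R\|\,[v]_t+C\|R'\|_{\rL^2(0,t)}\|v\|_{\rL^2(0,t;Y_{1/4})}.
\end{equation}
This and the pointwise bounds on the coefficients prove (a) for $\cL$ and $\cN$.
For $\cC$, use H\"older's inequality, $\rH^{3/q}\subset\rL^{2q/(q-2)}$ and $\|v\|_{3/q}\le C\|v\|_0^{1-3/q}\|v\|_1^{3/q}$.
For the products containing $\xi$, use also $|\xi_w|\le C\|w\|_{\rL^q}$ and the compact support of the coefficients.

In \eqref{eq:n1}, the remainder consists of terms in which $D_\alpha$ falls on a coefficient, and of terms containing $\theta_\alpha\nabla v-\nabla\theta_\alpha v$.
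Each carries a factor $O(|\alpha|)$ and is estimated as in (a), with \eqref{eq:mult} applied to $D_\alpha R(\gamma)$.
The first bound in \eqref{eq:n2} follows in the same way from the Lipschitz dependence of the coefficients on $\gamma$, with \eqref{eq:mult} applied to $R(\gamma)-R(\tilde\gamma)$.

Put $s=|\gamma-\tilde\gamma|_t$.
The first bound in \eqref{eq:n2} also holds for $\cT_\alpha$, with $\|D_\alpha v\|_{\sE_t}\le C\|v\|_{\sE_t}$ in place of $\|v\|_{\sE_t}$.
Together with \eqref{eq:n1}, this yields
\[
\bigl\|D_\alpha(\cT(\gamma)-\cT(\tilde\gamma))-(\cT_\alpha(\gamma)-\cT_\alpha(\tilde\gamma))\bigr\|_{\sD_t}\le C_K\min(|\alpha|,s)\,\mathfrak m .
\]
As $\int_0^1\min(r,s)^2r^{-2}\rd r\le2s$, the second bound in \eqref{eq:n2} follows.

Finally, $D_\alpha\cC(w,v)$ equals $\cC(w,D_\alpha v)+\cC(\theta_\alpha v,D_\alpha w)$ up to terms with coefficients $O(|\alpha|)$.
So (c) follows from (a) with $q=6$ and Lemma~\ref{lem:co}(b).
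\end{proof}

We record two consequences.
Since $\cL(\gamma_*)=0$,
\begin{equation}\label{eq:Lsharp}
\|\cL(\gamma)v\|_{\sD_t^\sharp}\le C|\gamma-\gamma_*|_t^{1/2}\|v\|_{\sE_t^\sharp}\qquad\text{if }|\gamma-\gamma_*|_t\le1 .
\end{equation}
If $\sup|\gamma-\gamma_*|\le\eps$, then part (a), interpolation and Young's inequality give
\begin{equation}\label{eq:young}
\|\cL(\gamma)v+\cC(\gamma)(w,v)\|_{\sD_t}^2\le C\eps^2\|v\|_{\sE_t}^2+C_K\int_0^t\bigl(1+\|w\|_{\rL^q}^p\bigr)\|v\|_0^2\rd r .
\end{equation}
Here and below, $C$ is independent of $\eps$, $K$ and $q$, whereas $C_K$ may depend on all three.
We fix $\eps=\eps(\gamma_*)\in(0,\frac12)$ so small that the $\eps$-ball lies in $\cU$ and that the finitely many terms $C\eps^2$, $C\eps$, $C\eps^{1/2}$ below can be absorbed.

A \emph{chart solution} on $[0,\tau]$, $\tau\le1$, is an adapted solution $(\gamma,v)$ of \eqref{eq:ode} and of \eqref{eq:lin} with data $d(\gamma,v)$, such that $|\gamma-\gamma_*|\le\eps$ and $v\in\rC([0,\tau];H)\cap\rL^2(0,\tau;V)\cap\rL^4(0,\tau;\rL^6)$.

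\subsection{Local existence and a priori estimates}
We use an iteration along decreasing stopping times, in the spirit of Glatt-Holtz and Ziane \cite{GZ}.

\begin{prop}\label{prop:local}
Let $\gamma_0$ and $v_0\in H$ be $\frF_0$-measurable, with $|\gamma_0-\gamma_*|<\eps/4$ and $\|v_0\|_{0,\sharp}\le K$.
There is a chart solution starting from $(\gamma_0,v_0)$ on an interval $[0,\tau]$ with $\tau>0$ a.s.
\end{prop}

\begin{proof}
Let $v^0$ solve \eqref{eq:lin} on $[0,1]$ with data $(v_0,0,0,0)$.
For $\delta,T\in(0,\frac12)$ put
\[
\tau_0=T\wedge\inf\bigl\{t:\|v^0\|_{\sE_t^\sharp}\ge K+1\ \text{ or }\ \|\fn(v^0)\|_{\rL^4(0,t)}+\|N_f\|_{\rL^2(0,t)}\ge\delta\bigr\}>0 .
\]
Let $t\le\tau_0$, and consider paths $v,\tilde v$ that start at $v_0$ and lie within distance $\delta$ of $v^0$ in $\sE_t^\sharp$.
Let $\gamma,\tilde\gamma$ be the corresponding solutions of \eqref{eq:ode} starting at $\gamma_0$, and put $y=v-\tilde v$.
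For $T$ small depending on $K$,
\[
|\gamma-\gamma_*|_t,\ |\tilde\gamma-\gamma_*|_t\le\eps,\qquad|\gamma-\tilde\gamma|_t\le C_KT^{1/2}\|y\|_{\sE_t}.
\]
The difference $d(\gamma,v)-d(\tilde\gamma,\tilde v)$ is the sum of $\cL(\gamma)y+\cC(\gamma)(v+\tilde v,y)$ and $d(\gamma,\tilde v)-d(\tilde\gamma,\tilde v)$.
With $c=C(\eps^{1/2}+\delta)+C_KT^{1/2}$, Lemma~\ref{lem:nonlin} and \eqref{eq:Lsharp} give
\begin{equation}\label{eq:contr}
\|d(\gamma,v)-d(\tilde\gamma,\tilde v)\|_{\sD_t}\le c\|y\|_{\sE_t},\qquad
\|d(\gamma,v)-d(\tilde\gamma,\tilde v)\|_{\sD_t^\sharp}\le c\|y\|_{\sE_t^\sharp}+C_K\|y\|_{\sE_t}^{1/2}.
\end{equation}
Also $\|d(\gamma,v)\|_{\sD_t^\sharp}\le C_K$.
Choose $\delta$ and $T$ so that $C_0c^2\le2^{-9}$.

Given $v^k$ on $[0,\tau_k]$, with associated path $\gamma^k$, let $v^{k+1}$ solve \eqref{eq:lin} on $[0,\tau_k]$ with data $d(\gamma^k,v^k)$.
Set
\[
\tau_{k+1}=\tau_k\wedge\inf\bigl\{t:\|v^{k+1}-v^k\|_{\sE_t^\sharp}\ge2^{-k-1}\delta\bigr\}.
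\]
All iterates start at $v_0$, so every $\tau_k$ is positive.
On $[0,\tau_k]$, the iterate $v^k$ lies within distance $\delta$ of $v^0$.

Let $a_k=\E\|v^{k+1}-v^k\|_{\sE_{\tau_k}}^2$, and define $a_k^\sharp$ likewise with $\sE_{\tau_k}^\sharp$.
Theorem~\ref{thm:lin} and \eqref{eq:contr} give
\[
a_0^\sharp<\infty,\qquad a_k\le2^{-8}a_{k-1},\qquad a_k^\sharp\le2^{-8}a_{k-1}^\sharp+C_Ka_{k-1}^{1/2}.
\]
Hence $a_k^\sharp\le C_K16^{-k}$, and $\bP(\tau_{k+1}<\tau_k)\le C_K\delta^{-2}4^{-k}$ by Chebyshev's inequality.
By the Borel--Cantelli lemma, the sequence $\tau_k$ is a.s.\ eventually constant.
So $\tau=\inf_k\tau_k$ is a positive stopping time.
The iterates converge in $\sE_\tau^\sharp$, uniformly on $\Omega$.
By \eqref{eq:contr} and \eqref{eq:L4}, the limit is a chart solution.
\end{proof}

\begin{prop}\label{prop:apriori}
Let $(\gamma,v)$ be a chart solution on $[0,\tau]$, and let $\|N_f\|_{\rL^2(0,\tau)}\le K$.
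\begin{enumerate}[(a)]
\item If $\|v(0)\|_0+\|v\|_{\rL^p(0,\tau;\rL^q)}\le K$, then
\[
\E\|v\|_{\sE_\tau}^2\le C_K,\qquad\E\|D_\alpha v\|_{\sE_\tau}^2\le C_K\bigl(\E\|D_\alpha v(0)\|_0^2+|\alpha|^2\bigr).
\]
In particular, $\E\|v\|_{\sE_\tau^\sharp}^2\le C_K(1+\E\|v(0)\|_{0,\sharp}^2)$.
\item If $(\tilde\gamma,\tilde v)$ is another chart solution and $\|v\|_{\sE_\tau^\sharp},\|\tilde v\|_{\sE_\tau^\sharp}\le K$, then
\[
\E\bigl[\|v-\tilde v\|_{\sE_\tau^\sharp}^2+|\gamma-\tilde\gamma|_\tau^2\bigr]\le C_K\Bigl(\E\bigl[\|v(0)-\tilde v(0)\|_{0,\sharp}^2+|\gamma(0)-\tilde\gamma(0)|^2\bigr]\Bigr)^{1/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $[v]_\tau<\infty$ a.s., which is not part of the definition.
Write $d(\gamma,v)=(x_0,\eta,F,g)$.
By Lemma~\ref{lem:nonlin}(a) with $q=6$, the convective term is square integrable in time a.s., and hence so are $F$ and $g$.
Let $w$ solve
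\[
\rd w+\Lambda w\rd t=(F+v)\rd t+\sum_nP(B_nv+g_n)\rd W^n,\qquad w(0)=Px_0 .
\]
Lemma~\ref{lem:fourier}(a) and localization give $[w]_\tau<\infty$ a.s.
The process $X=v-P\eta-w$ satisfies $X'+\Lambda X=-\Lambda P\eta$ in $\rD(\Lambda)^*$, with $X(0)=0$.
Therefore
\[
v=w+\cK PR(\gamma)v .
\]
Fix a path.
The operator $\cK PR(\gamma)$ has norm at most $C\eps<1$ on $\rL^2(0,\tau;H)$.
By \eqref{eq:mult} and Lemma~\ref{lem:fourier}(b), the same holds for the norm
\[
[\,\cdot\,]_\tau+\eps^{-1}\|\gamma'\|_{\rL^2(0,\tau)}\|\cdot\|_{\rL^2(0,\tau;Y_{1/4})}.
\]
The Neumann series for $v$ thus converges in both norms, and $[v]_\tau<\infty$.

(a) By \eqref{eq:ode} and $p\ge2$ we have $\|\gamma'\|_{\rL^2(0,\tau)}\le C_K$.
By stopping and monotone convergence we may assume that $\|v\|_{\sE_\tau}$ is bounded.
For stopping times $\tau'\le\tau$, combine \eqref{eq:lin0} with \eqref{eq:young} and absorb the term containing $\eps^2$.
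This gives
\[
\E\|v\|_{\sE_{\tau'}}^2\le C_K+C_K\,\E\int_0^{\tau'}\bigl(1+\|v\|_{\rL^q}^p\bigr)\|v\|_{\sE_r}^2\rd r .
\]
Lemma~\ref{lem:gronwall} yields the first bound, and with it $\E\|d(\gamma,v)\|_{\sD_\tau}^2\le C_K$.

By \eqref{eq:n1}, the $\sD_t$-norm of
\[
D_\alpha d(\gamma,v)-\cL(\gamma)D_\alpha v-\cC(\gamma)(v+\theta_\alpha v,D_\alpha v)
\]
is at most $C\|D_\alpha v(0)\|_0+C_K|\alpha|(1+\|v\|_{\sE_t})$.
Also $\|\theta_\alpha v\|_{\rL^q}\le C\|v\|_{\rL^q}$.
The same argument, with \eqref{eq:lin1} in place of \eqref{eq:lin0}, gives the second bound.

(b) Put $y=v-\tilde v$ and $\Gamma=\|y(0)\|_{0,\sharp}^2+|\gamma(0)-\tilde\gamma(0)|^2\le C_K$.
From \eqref{eq:ode},
\[
|\gamma-\tilde\gamma|_t^2\le C_K\Bigl(\Gamma+\int_0^t\|y\|_0^2\rd r\Bigr).
\]
Use \eqref{eq:lin0}, the first bound in \eqref{eq:n2}, \eqref{eq:young} with $q=6$, and Lemma~\ref{lem:gronwall}.
They give $\E[\|y\|_{\sE_\tau}^2+|\gamma-\tilde\gamma|_\tau^2]\le C_K\E\Gamma$.

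Next, estimate $\cL(\gamma)y$ in $\sD_t^\sharp$ by \eqref{eq:n1} and by \eqref{eq:young} applied to $D_\alpha y$.
Estimate $\cC(\gamma)(v+\tilde v,y)$ by Lemma~\ref{lem:nonlin}(c) and Young's inequality, and the remaining terms by \eqref{eq:n2}.
We obtain
\begin{align*}
\|d(\gamma,v)-d(\tilde\gamma,\tilde v)\|_{\sD_t^\sharp}^2\le{}&C\eps^2\|y\|_{\sE_t^\sharp}^2+C_K\int_0^t\bigl(1+\fn(v+\tilde v)^4\bigr)\|y\|_{\sE_r^\sharp}^2\rd r\\
&+C_K\bigl(\Gamma+\|y\|_{\sE_t}^2+|\gamma-\tilde\gamma|_t\bigr).
\end{align*}
The last line has expectation at most $C_K(\E\Gamma)^{1/2}$.
We conclude by \eqref{eq:lin2}, \eqref{eq:L4} and Lemma~\ref{lem:gronwall}.
\end{proof}

\subsection{Well-posedness and the blow-up criterion}
Choose countably many charts, with centers $\gamma_i$ and radii $\eps_i=\eps(\gamma_i)$, such that the open balls of radius $\eps_i/4$ cover $\cG$.
We divide the time interval of a solution into \emph{steps} $[\mu_k,\mu_{k+1}]$, beginning at a given time $\mu_0$.
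Let $i_k$ be the first index with $|\gamma(\mu_k)-\gamma_{i_k}|<\eps_{i_k}/4$.
Let $\mu_{k+1}$ be the minimum of $\mu_k+1$, the terminal time, and the first time after $\mu_k$ at which $|\gamma-\gamma_{i_k}|=\eps_{i_k}/2$.

If the terminal time is finite and $\gamma$ has a limit in $\cG$ there, then it is reached in finitely many steps.
Otherwise $\mu_k$ and $\gamma(\mu_k)$ would converge, the latter in $\cG$.
The indices $i_k$ would then be bounded, so $\gamma$ would move by a fixed distance in every late step, which is impossible.

By Lemma~\ref{lem:equiv}, a restart at $\mu_k$ on $\{i_k=i\}$ gives a chart solution.
Bounds by a constant $K$ can be arranged by restricting this event and stopping, and are removed by letting $K\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for (d)]
Consider any solution on an interval $[0,\tau]$.
Proposition~\ref{prop:apriori}(a) with $(p,q)=(4,6)$ shows, by induction over the steps, that it belongs to $\sE^\sharp$ on each step.
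By Lemma~\ref{lem:co}(a), this is the regularity in (a).
Proposition~\ref{prop:apriori}(b) then shows, step by step, that two solutions with the same datum agree on their common interval.

A restart at $\tau$ and Proposition~\ref{prop:local}, applied on a countable partition of $\Omega$, extend every solution strictly beyond $\tau$.
This includes the case $\tau=0$.
By uniqueness, the set of bounded stopping times up to which a solution exists is closed under maxima.
Its essential supremum $\sigma$ is therefore an increasing limit of elements of the set, and it strictly exceeds each of them.
This gives the maximal solution and (a).
Part (c) follows by replacing $\tau$ with $\tau\mathbf 1_{\{u_0=\tilde u_0\}}$ in the definition of maximality.

For (b), suppose that at the beginning of a step $v$ is bounded in $\rH^1_\co$.
Proposition~\ref{prop:apriori}(a) gives $\E\|D_\alpha v\|_{\sE_\tau}^2\le C_K|\alpha|^2$.
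By Fatou's lemma, $\liminf_{r\to0}r^{-1}\|D_{(j,r)}v\|_{\sE_\tau}<\infty$ a.s.
Weak compactness yields $\sup_{t\le\tau}\|Z_jv(t)\|_{\rL^2}<\infty$ and $Z_jv\in\rL^2(0,\tau;\rH^1(\cF))$.
Induction over the steps proves the second assertion of (b).
For almost every $t_0>0$ we have $u(t_0)\in\rH^1$ a.s.\ on $\{t_0<\sigma\}$.
Restarting at a sequence of such times tending to zero proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
Suppose that both alternatives fail on a subset of $\{\sigma<\infty\}$ of positive probability.
We may take $t_0$ to be a fixed rational number.
On this event $\gamma'\in\rL^p(t_0,\sigma)$, so $\gamma$ has a limit, and the limit lies in $\cG$.
The steps beginning at $t_0$ therefore reach $\sigma$ after finitely many stages.
Fix $k,i,K$ such that, with positive probability, $\mu_k<\mu_{k+1}=\sigma$, $i_k=i$, and the three norms $\|v(\mu_k)\|_{0,\sharp}$, $\|v\|_{\rL^p(\mu_k,\sigma;\rL^q)}$, $\|N_f\|_{\rL^2(\mu_k,\sigma)}$ are less than $K$.

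Restart at $\mu_k$ on $\{\mu_k<\sigma,\ i_k=i,\ \|v(\mu_k)\|_{0,\sharp}<K\}$.
Let $\tau$ be the end of the step or, if earlier, the first time at which one of the other two norms reaches $K$.
Then $\tau$ equals the lifetime with positive probability.
Proposition~\ref{prop:apriori}(a), applied along a localizing sequence, gives $\E\sup_{t<\tau}\|v\|_{\sE_t^\sharp}^2<\infty$.
By Lemma~\ref{lem:nonlin}(a) and Remark~\ref{rem:limit}, $(1-PR(\gamma(t)))v(t)$ has a limit in $H$ as $t\uparrow\tau$.
Since $\gamma$ converges and $\|PR(\gamma)\|\le C\eps<1$, the process $v$ has a limit too.
By \eqref{eq:L4} we obtain a solution on the closed interval $[0,\tau]$.
Maximality forces $\tau$ to be a.s.\ smaller than the lifetime, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
We use induction over the steps of $(\gamma,u)$ on $[0,\tau]$.
Assume that $\bP(\sigma^j\le\mu_k)\to0$ and that $(\gamma^j,v^j)(\mu_k)\to(\gamma,v)(\mu_k)$ in $\cG\times Y_0^\sharp$ in probability.
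This property does not depend on the chart.
Indeed, the changes of chart are locally uniformly bounded on $Y_0^\sharp$, and they are strongly continuous in $\gamma$ by the density statement in Lemma~\ref{lem:co}(a).

Restart at $\mu_k$ on the event where $\mu_k<\tau\wedge\sigma^j$, $i_k=i$, $\|v(\mu_k)\|_{0,\sharp}<K$, and the two states differ by less than $\eps_i/4$.
Stop at the end of the step, or when $\|v\|_{\sE_t^\sharp}+\|N_f\|_{\rL^2(0,t)}$ reaches $K$, or when $\|v^j-v\|_{\sE_t^\sharp}+|\gamma^j-\gamma|_t$ reaches $\eps_i/4$.
Until then $\gamma^j$ stays in the chart.
By \eqref{eq:L4} and Theorem~\ref{thm:serrin}, this time precedes $\sigma^j$.
By Proposition~\ref{prop:apriori}(b), the difference of the two solutions up to this time tends to zero in probability.
In particular, the probability of stopping for the third reason tends to zero.
Letting $K\to\infty$ and exhausting the values of $i$ completes the induction.
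The number of steps is a.s.\ finite, and \eqref{eq:L4} and \eqref{eq:ode} give convergence in the asserted spaces.
\end{proof}

\subsection{Global existence}
We need the energy inequality.
The inner product in a chart varies with time, so a regularization is required.

\begin{lem}\label{lem:energy}
For every bounded stopping time $\tau<\sigma$,
\[
\E(u(\tau),u(\tau))_{\gamma(\tau)}+(\nu-\nu_0)\,\E\int_0^\tau\|\nabla u\|_{\rL^2(\cO)}^2\rd t\le\E(u_0,u_0)_{\id}+C\,\E\int_0^\tau N_f^2\rd t .
\]
\end{lem}

\begin{proof}
In a chart let $M=1-PR(\gamma)$ on $H$, so that $(Mv,v)=(u,u)_\gamma$.
The process $X=Mv$ satisfies $\rd X=\tilde F\rd t+\sum_n\tilde g_n\rd W^n$, with $\tilde F\in\rL^2_tV^*$ and $\tilde g\in\rL^2_t\ell^2(H)$ a.s.
For $\lambda>0$ put $v_\lambda=(M+\lambda\Lambda)^{-1}X$.
The operator $(M+\lambda\Lambda)^{-1}\colon V^*\to V$ is bounded and smooth in $\gamma$.
It\^o's formula in $V^*$ gives
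\[
\rd\langle X,v_\lambda\rangle=\Bigl[2\langle\tilde F,v_\lambda\rangle-(M'v_\lambda,v_\lambda)+\sum_n(\tilde g_n,(M+\lambda\Lambda)^{-1}\tilde g_n)\Bigr]\rd t+2\sum_n(\tilde g_n,v_\lambda)\rd W^n .
\]
For each $t$, the operator $M^{-1}\Lambda$ is self-adjoint for the inner product $(M\cdot,\cdot)$, and its form is $a+(\cdot,\cdot)$ on $V$.
Hence $v_\lambda=(1+\lambda M^{-1}\Lambda)^{-1}v$ converges to $v$ in $H$, and in $V$ whenever $v\in V$, with uniform bounds.
We may let $\lambda\to0$ by dominated convergence.

Since $\del_t\nabla\Phi_\gamma=(\nabla\mathsf w\circ\Phi_\gamma)\nabla\Phi_\gamma$, we have $(M'v,v)=2\int\rho_\gamma u\cdot(u\cdot\nabla)\mathsf w$.
The field $u-\mathsf w$ is solenoidal and vanishes on the body and on $\del\cO$.
So \eqref{eq:transport} shows that $(M'v,v)=2\langle C^1(\gamma)(v,v),v\rangle$, and therefore $2\langle\tilde F,v\rangle-(M'v,v)=-2a(u,u)$.

Finally, $(\tilde g_n,M^{-1}\tilde g_n)$ is the squared norm of the functional $I_n(u,\cdot)$ on $H_\gamma$.
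By \eqref{eq:parab}, the sum of these terms is at most
\[
\bigl(\sqrt{2\nu_0}\,\|\nabla u\|_{\rL^2}+CN_f\bigr)^2\le(\nu+\nu_0)\|\nabla u\|_{\rL^2}^2+CN_f^2 .
\]
Sum over the steps, localize the martingale, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $\mathcal E$ be the expectation in the statement.
Since $\cO=\R^3$, we may obtain all charts and fields $Z_j$ from those at the identity by rigid motions.
Then $\eps$ and all constants are independent of the chart.
Fix a small $\delta>0$, and let $\mu$ be the minimum of $\sigma$ and the first time at which $(u,u)_\gamma\ge\delta^2$.
Lemma~\ref{lem:energy} gives
\[
\bP(\mu<\sigma)\le C\delta^{-2}\mathcal E,\qquad\E\int_0^\sigma\|\nabla u\|_{\rL^2}^2\rd t\le C\mathcal E .
\]
Put $t_0=0$ and $e_0=\|u_0\|_{X_{\mathrm{cr}}}$.
For $k\ge1$ choose deterministic $t_k\in(\frac k2,\frac{k+1}2)$ such that $e_k=\mathbf 1_{\{t_k<\sigma\}}\|\nabla u(t_k)\|_{\rL^2}$ satisfies $\sum_k\E e_k^2\le C\mathcal E$.
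It suffices to prove that
\begin{equation}\label{eq:interval}
\bP\bigl(t_k<\mu=\sigma\le t_{k+1},\ e_k\le\delta\bigr)\le C\delta^{-2}\,\E\Bigl[e_k^2+\int_{t_k}^{t_{k+1}}N_f^2\rd t\Bigr],
\end{equation}
since we can then sum over $k$ and add $\bP(\mu<\sigma)+\sum_k\bP(e_k>\delta)$.

Restart at $t_k$ on $\{t_k<\mu,\ e_k\le\delta\}$, partitioned according to the chart.
Before $\mu$ we have $|\gamma'|\le C\delta$.
So $|\gamma-\gamma_*|_t\le\eps$ until $\mu\wedge t_{k+1}$, provided $\delta$ is small.

The $\rL^2$ norms of $u(t_k)$ need not be square summable, so we remove the low frequencies.
We claim that there is an $\frF_{t_k}$-measurable solenoidal field $\bar v$, vanishing near $\supp\chi$, such that
\begin{equation}\label{eq:bar}
\|v(0)-\bar v\|_{0,\sharp}+\|\nabla\bar v\|_{\rH^1}+\|\bar v\|_{\rL^6}\le Ce_k,\qquad\|\bar v\|_{\rH^2}\le C\delta .
\end{equation}
For $k=0$ take $\bar v=0$.
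For $k\ge1$ let $v^*$ be a mollification of $v(0)$ at scale one.
Then
\[
\|v(0)-v^*\|_{\rH^1}+\|\nabla v^*\|_{\rH^1}+\|v^*\|_{\rL^6}+\|v^*\|_{\rC_b^3}\le Ce_k .
\]
With $h_*$ as the origin, the field $\Psi(x)=\int_0^1s\,v^*(sx)\times x\rd s$ satisfies $\curl\Psi=v^*$.
So $\bar v=v^*-\curl(\tilde\chi\Psi)$ satisfies \eqref{eq:bar}, where $\tilde\chi$ is a fixed cutoff equal to one near $\supp\chi$.

The process $y=v-\bar v$ solves \eqref{eq:lin} with the data
\[
\bigl(y(0)-R(\gamma(0))y(0),\ 0,\ (0,-\nu\nabla\bar v),\ (b(t,\gamma)\cdot\nabla)\bar v\bigr)+\cL(\gamma)y+\cC(\gamma)(v,v)+\cN(\gamma).
\]
Stop when $\|y\|_{\sE_t^\sharp}\ge\delta$.
Until then $\|v\|_{\sE_t^\sharp}\le C\delta$.
By Lemma~\ref{lem:nonlin}(a), \eqref{eq:n1}, \eqref{eq:L4} and \eqref{eq:bar},
\[
\|\cC(\gamma)(v,v)\|_{\sD_t^\sharp}\le C\|v\|_{\rL^4(0,t;\rL^6)}\|v\|_{\sE_t^\sharp}\le C\delta\bigl(e_k+\|y\|_{\sE_t^\sharp}\bigr).
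\]
With \eqref{eq:Lsharp}, the $\sD_t^\sharp$-norm of the data is at most
\[
C\bigl(e_k+\|N_f\|_{\rL^2(0,t)}\bigr)+C(\eps^{1/2}+\delta)\|y\|_{\sE_t^\sharp}.
\]
Apply \eqref{eq:lin2} along a localizing sequence and absorb the last term.
This bounds the second moment of the stopped norm of $y$ by $C\,\E[e_k^2+\|N_f\|_{\rL^2}^2]$, where the last norm is taken over the interval under consideration.
On the event in \eqref{eq:interval}, the stopped norm is at least $\delta$, by Theorem~\ref{thm:serrin} and \eqref{eq:L4}.
Chebyshev's inequality proves \eqref{eq:interval}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The datum.}
Fix a ball $U\Subset\cF_0$ centered at $y_0$, and let $\lambda=\lambda_j=2^j$ with $j$ large.
A \emph{packet} is a function
\[
\lambda^{3/4}\mre^{i\lambda e\cdot y}A_\lambda(\lambda^{1/2}(y-y_0))
\]
with $A_\lambda$ in a bounded subset of $\rC_c^\infty(\R^3)$.
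Its $\rH^s(\R^3)$-norm is $O(\lambda^s)$ for every real $s$.
Take a unit vector $e'\perp e$ and a real $A\in\rC_c^\infty(\R^3)$ with $\|A\|_{\rL^2}=1$.
Define the solenoidal packets and the datum
\[
\varphi_j=\frac1{i\lambda}\curl\Bigl(\lambda^{3/4}\mre^{i\lambda e\cdot y}A(\lambda^{1/2}(y-y_0))\,e'\Bigr),\qquad
u_0=\sum_{j\ge j_0}j^{-2/3}\lambda_j^{-1/2}\operatorname{Re}\varphi_j .
\]
The bounds in $\rL^2$ and $\rH^1$ and interpolation give $\|u_0\|_{\rH^{1/2}}^2\le C\sum_{j\ge j_0}j^{-4/3}$, which is small for large $j_0$.
Repeated integration by parts shows that $\int\operatorname{Re}\varphi_k\cdot\varphi_j=O(\max(\lambda_j,\lambda_k)^{-2})$ for $k\ne j$, while $\int\operatorname{Re}\varphi_j\cdot\varphi_j\to\frac12$.
Hence
\begin{equation}\label{eq:lower}
\Bigl|\int u_0\cdot\varphi_j\Bigr|\ge\tfrac14\,j^{-2/3}\lambda_j^{-1/2}\qquad\text{for large }j.
\end{equation}

\emph{Evolution of a packet.}
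Suppose that a solution with the stated regularity exists.
After decreasing $\tau$, without changing the event $\{\tau>0\}$, we may assume the following on $[0,\tau]$.
The ball $U$ stays at a fixed positive distance from the body, $|\gamma(t)-\id|\le Ct$, and the norms of $u$ in $\rL^\infty_t\rH^{1/2}(U)$ and $\rL^2_t\rH^{3/2}(U)$ are bounded by a constant.
Then $u$ is bounded in $\rL^4_t\rH^1(U)$, and $(u\cdot\nabla)u$ is bounded in $\rL^{4/3}_t\rL^2(U)$.

Put $\beta_n=b_n(\id,y_0)\cdot e$, $T_j=j^{1/3}\lambda_j^{-2}$ and $X_j=\int u\cdot\varphi_j$.
The functions $\lambda^{-3/2}(\Delta+\lambda^2)\varphi_j$ and $\lambda^{-1/2}(\del_l-i\lambda e_l)\varphi_j$ are packets.
For $t\le T_j\wedge\tau$ we have $\|b(\gamma(t),y)-b(\id,y_0)\|_{\ell^2}\le C\lambda^{-1/2}$ on $\supp\varphi_j$.
On this time interval, \eqref{eq:weak} therefore gives
\[
\rd X_j=\Bigl(-\nu\lambda^2X_j-\int(u\cdot\nabla)u\cdot\varphi_j+r_0\Bigr)\rd t+\sum_{n\ge1}(-i\lambda\beta_nX_j+r_n)\rd W^n,
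\]
where $|r_0|+\lambda\|(r_n)_{n\ge1}\|_{\ell^2}\le C\lambda^{1/2}\|u\|_{\rH^1(U)}$.
Let
\[
\Theta(t)=\exp\Bigl(i\lambda\sum_n\beta_nW_t^n-\bigl(\tfrac12\|\beta\|_{\ell^2}^2-\nu\bigr)\lambda^2t\Bigr).
\]
By hypothesis $|\Theta|\le1$.
In It\^o's product formula all terms containing $X_j$ cancel:
\[
\rd(\Theta X_j)=\Theta\Bigl(-\int(u\cdot\nabla)u\cdot\varphi_j+r_0+i\lambda\sum_{n\ge1}\beta_nr_n\Bigr)\rd t+\Theta\sum_{n\ge1}r_n\rd W^n .
\]
Thus, for $t\le T_j\wedge\tau$,
\begin{equation}\label{eq:packet}
|X_j(0)|\le|X_j(t)|+C\int_0^t\|(u\cdot\nabla)u\|_{\rL^2(U)}\rd r+\mathcal R_j,
\end{equation}
where $\mathcal R_j$ is the supremum in time of the modulus of the integrated remainder terms.
H\"older's and Doob's inequalities give
\[
\E\mathcal R_j\le C\bigl(\lambda_j^{1/2}T_j^{3/4}+\lambda_j^{-1/2}T_j^{1/4}\bigr)\le Cj\lambda_j^{-1}.
\]
So $\sum_jj^{2/3}\lambda_j^{1/2}\mathcal R_j<\infty$ a.s., and $\mathcal R_j$ is eventually negligible compared with \eqref{eq:lower}.

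\emph{The contradiction.}
Fix such a path with $\tau>0$.
For large $j$ put
\[
x_j=\|u\|_{\rL^2(T_{j+1},T_j;\rH^{3/2}(U))},\qquad z_j=T_j^{-1/4}\int_0^{T_j}\|(u\cdot\nabla)u\|_{\rL^2(U)}\rd r .
\]
Then $(x_j)\in\ell^2$.
Since $T_{j+1}\le T_j/2$,
\[
z_j\le\sum_{k\ge j}2^{-(k-j)/4}\|(u\cdot\nabla)u\|_{\rL^{4/3}(T_{k+1},T_k;\rL^2(U))},
\]
and so $(z_j)\in\ell^{4/3}$.
Average \eqref{eq:packet} over $t\in(T_{j+1},T_j)$, and use $|X_j|\le C\lambda_j^{-3/2}\|u\|_{\rH^{3/2}(U)}$ and \eqref{eq:lower}.
We obtain
\[
j^{-2/3}\le C\bigl(j^{-1/6}x_j+j^{1/12}z_j\bigr).
\]
Hence, for some $c>0$ and every large $j$, either $x_j\ge cj^{-1/2}$ or $z_j\ge cj^{-3/4}$.
In both cases $x_j^2+z_j^{4/3}$ is at least a constant multiple of $1/j$, which contradicts summability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noH2}]
As in \cite{Go}, we show that the noise must respect the boundary condition, and detect a violation with a harmonic function.
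Let $Y=x_1x_2$ on the unit sphere $\mathbb S^2$, and let $\phi(x)=x_1x_2|x|^{-5}$ be its decaying harmonic extension.
Choose a solenoidal $u_0\in\rC_c^\infty(\cF_0)^3$ whose gradient is invertible at some point where $\nabla\phi\ne0$.
Put $\beta_l=\del_lu_0\cdot\nabla\phi$ and
\[
\mathcal I(v)=\int_{\cF_0}(\beta\cdot\nabla)v\cdot\nabla\phi .
\]
Then $\mathcal I(u_0)=\int|\beta|^2>0$, and integration by parts shows that $\mathcal I$ is continuous on every $\rL^q(\cF_0)$.

In this proof $q\in[2,\infty)$.
In either of the excluded situations, the velocity $v=u(\cdot+h)$ satisfies $\rd v=F\rd t+g\rd W^1$ in $\rL^q(\cF_0)$, where a.s.
\[
v\in\rC([0,\tau];\rL^q)\cap\rL^4(0,\tau;\rW^{1,q}),\qquad F\in\rL^{4/3}(0,\tau;\rL^q).
\]
Moreover $v$ has a rigid trace on $\mathbb S^2$, and
\[
g=c\,(\beta\cdot\nabla)v-\nabla\pi,\qquad\mdiv g=0,\qquad g\cdot\mathbf n=\ell_g\cdot\mathbf n\ \text{ on }\mathbb S^2,\qquad\|g\|_{\rL^q}+|\ell_g|\le C\|v\|_{\rW^{1,q}}
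\]
for some $\ell_g\in\R^3$.
For \eqref{eq:weak}, this follows with $q=2$ by testing with $\varphi(\cdot-h)$, $\varphi\in V_\id$, and integrating by parts.
For the equation in \cite{BR}, $g$ is the Helmholtz projection of $c\,(\beta\cdot\nabla)v$, so $\ell_g=0$; the solution classes there embed into $\rC_t\rW^{1,q}\cap\rL^2_t\rW^{2,q}$.
Since $\pi$ is harmonic near the sphere, elliptic regularity bounds $g$ in $\rH^1$ near $\mathbb S^2$ by $C\|v\|_{\rW^{1,q}}$.

For a field $w$ and small $s>0$, define
\[
\mathcal M_0(w)=\int_{\mathbb S^2}w\cdot\nabla_{\mathbb S^2}Y,\qquad\mathcal M_s(w)=\frac1s\int_1^{1+s}\mathcal M_0(w(r\,\cdot))\rd r .
\]
The functional $\mathcal M_0$ vanishes on rigid fields, so $|\mathcal M_s(v)|\le Cs^{1/2}\|v\|_{\rW^{1,q}}$.
Also
\[
|\mathcal M_s(F)|\le Cs^{-1/2}\|F\|_{\rL^2(\{1<|x|<1+s\})},\qquad|\mathcal M_s(g)|\le C\|v\|_{\rW^{1,q}},\qquad\mathcal M_s(g)\to\mathcal M_0(g).
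\]
For small $s$ we have $\mathcal M_s(u_0)=0$, and It\^o's formula gives
\[
\int_0^t\mathcal M_s(g)^2\rd r=\mathcal M_s(v(t))^2-2\int_0^t\mathcal M_s(v)\mathcal M_s(F)\rd r-2\int_0^t\mathcal M_s(v)\mathcal M_s(g)\rd W^1 .
\]
Let $s\to0$.
The first term on the right tends to zero for almost every $t<\tau$, and the second by dominated convergence.
The third has quadratic variation at most $Cs\int_0^\tau\|v\|_{\rW^{1,q}}^4$, so it tends to zero uniformly in probability.
Hence $\mathcal M_0(g)=0$ for almost every $t<\tau$.

We have $\Delta_{\mathbb S^2}Y=-6Y$, and $\del_r\phi=-3Y$ on $\mathbb S^2$.
Green's formula, justified by the decay of $\phi$, gives
\[
\mathcal M_0(g)=-6\int_{\mathbb S^2}\pi Y,\qquad
c\,\mathcal I(v)-3\int_{\mathbb S^2}\pi Y=\int_{\cF_0}g\cdot\nabla\phi=\int_{\mathbb S^2}Y\,\ell_g\cdot\mathbf n=0 .
\]
So $\mathcal I(v(t))=0$ for almost every $t<\tau$.
On $\{\tau>0\}$, continuity gives $\mathcal I(u_0)=0$, a contradiction.
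\end{proof}

\section{Concluding remarks and further discussion}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the admissible size of It\^o transport noise for \eqref{eq:system}.
The threshold does not depend on the shape or the mass of the body, or on the container.
The reason is that the size of the noise matters only in the $\rL^2$ energy estimate, where the projection $P$ has norm one.

We do not claim that the class of data is optimal.
Our estimates are based on $\rL^2$.
They do not reach $\rL^3$, or critical Besov spaces modelled on $\rL^q$ with $q>2$, which are available on the torus \cite{AV24}.
In $\R^3$ they also do not cover the slowly decaying data and additive noise that \cite{BR} allows for $q>2$.
By Proposition~\ref{prop:noH2}, an extension to these classes cannot be based on $\rW^{2,q}$-regularity up to the body.

We have assumed smooth boundaries and have not tried to minimize their regularity.
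Theorem~\ref{thm:serrin} leaves open the endpoint $q=3$, and it does not decide whether a collision with the container can occur in finite time.

\begin{thebibliography}{99}

\bibitem{AV24} A.~Agresti and M.~Veraar, \emph{Stochastic Navier--Stokes equations for turbulent flows in critical spaces}, Comm. Math. Phys. 405 (2024), Paper No.~43.

\bibitem{AV25} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, arXiv:2501.18561.

\bibitem{BHR} F.~Brandt, M.~Hieber and A.~Roy, \emph{Stochastically forced Navier--Stokes equations interacting with an elastic structure}, arXiv:2606.28131.

\bibitem{BR} F.~Brandt and A.~Roy, \emph{Strong well-posedness for a stochastic fluid-rigid body system via stochastic maximal regularity}, arXiv:2504.14676.

\bibitem{BMM} D.~Breit, P.~R.~Mensah and T.~C.~Moyo, \emph{Martingale solutions in stochastic fluid-structure interaction}, J. Nonlinear Sci. 34 (2024).

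\bibitem{CPZ} P.~Chen, T.~Pan and T.~Zhang, \emph{Strong well-posedness of the two-dimensional stochastic Navier--Stokes equation on moving domains}, arXiv:2504.13468.

\bibitem{CT} P.~Cumsille and T.~Takahashi, \emph{Wellposedness for the system modelling the motion of a rigid body of arbitrary form in an incompressible viscous fluid}, Czechoslovak Math. J. 58 (2008), 961--992.

\bibitem{Fl} F.~Flandoli, \emph{Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions}, Stochastics Stochastics Rep. 29 (1990), 331--357.

\bibitem{FK} H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{FM} H.~Fujita and H.~Morimoto, \emph{On fractional powers of the Stokes operator}, Proc. Japan Acad. 46 (1970), 1141--1143.

\bibitem{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

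\bibitem{GGH} M.~Geissert, K.~G\"otze and M.~Hieber, \emph{$L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids}, Trans. Amer. Math. Soc. 365 (2013), 1393--1439.

\bibitem{GS} O.~Glass and F.~Sueur, \emph{Uniqueness results for weak solutions of two-dimensional fluid-solid systems}, Arch. Ration. Mech. Anal. 218 (2015), 907--944.

\bibitem{GZ} N.~Glatt-Holtz and M.~Ziane, \emph{Strong pathwise solutions of the stochastic Navier--Stokes system}, Adv. Differential Equations 14 (2009), 567--600.

\bibitem{Go} D.~Goodair, \emph{Non-existence of strong solutions to the 2D stochastic Navier--Stokes equations with no-slip boundary}, arXiv:2612.31331.

\bibitem{If} D.~Iftimie, \emph{The resolution of the Navier--Stokes equations in anisotropic spaces}, Rev. Mat. Iberoamericana 15 (1999), 1--36.

\bibitem{IW} A.~Inoue and M.~Wakimoto, \emph{On existence of solutions of the Navier--Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

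\bibitem{Ka} S.~Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 395--419.

\bibitem{Kr} N.~V.~Krylov, \emph{A $W_2^n$-theory of the Dirichlet problem for SPDEs in general smooth domains}, Probab. Theory Related Fields 98 (1994), 389--421.

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981), 1233--1277.

\bibitem{KC} J.~Kuan and S.~\v Cani\'c, \emph{Well-posedness of solutions to stochastic fluid-structure interaction}, arXiv:2203.16109.

\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{MRo} N.~Masmoudi and F.~Rousset, \emph{Uniform regularity for the Navier--Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. 203 (2012), 529--575.

\bibitem{MR} R.~Mikulevicius and B.~L.~Rozovskii, \emph{Stochastic Navier--Stokes equations for turbulent flows}, SIAM J. Math. Anal. 35 (2004), 1250--1310.

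\bibitem{Se} D.~Serre, \emph{Chute libre d'un solide dans un fluide visqueux incompressible. Existence}, Japan J. Appl. Math. 4 (1987), 99--110.

\bibitem{Ta} T.~Takahashi, \emph{Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain}, Adv. Differential Equations 8 (2003), 1499--1532.

\end{thebibliography}

\end{document}
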